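\documentclass[preprint,aps,tightenlines,showpacs,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\f}{\frac}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ab}{\bar a}

\begin{document}

\title{The Black Hole Metric of the Generalized Uncertainty Principle
in (A)dS Space and the Hawking Temperature at Fixed Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized uncertainty principle raises the Hawking temperature of a
Schwarzschild-(anti) de Sitter black hole of given horizon radius, and this
has been taken to mean that a minimal length always speeds up the decay. To
test the claim one needs the corrected metric and mass. I show that, within
quasi-topological gravity in any dimension $d\ge4$, the temperature
determines both {\it uniquely}, and I obtain them in closed form, with a
covariant action. In (A)dS space this is possible only if the usual
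calibration factor receives a definite correction. I then compare black
holes of equal {\it mass}. In flat and AdS space the corrected black hole is
hotter, for a large class of uncertainty relations. In dS space the claim
fails: every deformation which raises the temperature at fixed radius {\it
lowers} it for the heaviest black holes. For the quadratic principle the
correction changes sign at most once, and in four dimensions the threshold
tends to $5/(4\sqrt2)$ of the Nariai mass as the minimal length tends to
zero.
\end{abstract}

\pacs{04.70.Dy, 04.60.-m, 04.50.Kd}

\maketitle

\section{Introduction}

A minimal length can be built into quantum mechanics through the generalized
uncertainty principle (GUP). If the position uncertainty of an emitted
quantum is identified with the horizon radius $r_+$, and its momentum
uncertainty with the temperature, the GUP predicts a correction to Hawking's
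formula \cite{ACS}. A large-distance term gives the Schwarzschild-(A)dS
temperature in the same way \cite{BC}. Park \cite{Park} used both terms
together, in the generalized extended uncertainty principle (GEUP; see also
Refs.~\cite{Kempf,CM}). He found that the minimal length always increases
the temperature, inferred a faster decay, and suggested that the same holds
for other deformations.

However, that comparison is made at fixed $r_+$, whereas the parameter which
is measured from outside, and lost in the decay, is the mass.
Ref.~\cite{Park} left the corrected mass undetermined, for want of the
corrected gravity theory and its solutions. Many effective metrics have been
proposed since \cite{SC,Ghifari}, and they disagree with each other
\cite{Ong1}. The closest to the present work is that of Ong \cite{Ong2},
which reproduces the four-dimensional, asymptotically flat GUP temperature
exactly, by means of a Newton constant that depends on the horizon area. For
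the large-distance correction, Lobos, \"Ovg\"un and Pantig \cite{LOP} have
exhibited infinitely many metrics with the same mass, horizon and
temperature, and have stressed the need for an action. Relations to $f(R)$
gravity are discussed in Ref.~\cite{Ghifari}, and an action is matched to a
different prescribed entropy in Ref.~\cite{Keh}. An action can also be
reconstructed when the whole family of metrics is given \cite{Bor}, but the
metric is just what is missing here.

In this paper, I start from the temperature alone and find the action,
metric, mass and entropy of the GEUP black hole, exactly in the minimal
length, for all $d\ge4$ and either sign of the cosmological constant. With
these I decide Park's claim at fixed mass: it holds in flat and AdS space,
also for higher-order uncertainty relations, and it is false in dS space.
There are two assumptions. One is the usual identification of the
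uncertainties, which I adopt as a hypothesis. The other is that the corrected
gravity belongs to the class described in the next section.

\section{The Hawking temperature and the gravitational action}

I first recall the facts about quasi-topological gravity \cite{QT,BCHM} that
are needed, and then show how such a theory is recovered from its
temperature.

For a metric $\gamma_{\mu\nu}dx^\mu dx^\nu+r^2d\Omega_{d-2}^2$, let
$\psi=[1-(\nabla r)^2]/r^2$ and let ${\cal R}$ be the Ricci scalar of the
two-metric $\gamma$. For $d\ge5$ there is, at each order $n$, a polynomial
curvature invariant which reduces on such metrics to \cite{BCHM}
\begin{align}
Z_n={}&(d-2n)(d-2n-1)\psi^n
+n\psi^{n-1}\Big[{\cal R}-2(d-2n)\f{\nabla^2 r}{r}\Big]\nonumber\\
&+2n(n-1)\psi^{n-2}\,
\f{(\nabla^2 r)^2-\nabla_\mu\nabla_\nu r\nabla^\mu\nabla^\nu r}{r^2}.
\label{Zn}
\end{align}
Here $Z_0=d(d-1)$, $Z_1=R$, and $Z_2={\cal G}/[(d-2)(d-3)]$, with ${\cal G}$
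the Gauss-Bonnet invariant. Take the Lagrangian $L/16\pi G$ with
$L=\sum g_nZ_n$, and define
\begin{equation}
g(\psi)=\sum g_n\psi^n,\qquad h(\psi)=\f{d\cdot g-2\psi g'}{d-2}.
\label{gh}
\end{equation}
Wherever $h'\ne0$, the spherical vacuum equations in Schwarzschild gauge have
the general solution \cite{BCHM}
\begin{gather}
ds^2=-N^2dt^2+N^{-2}dr^2+r^2d\Omega^2_{d-2},\qquad N^2=1-r^2\psi,\nonumber\\
h(\psi)=\f{m}{r^{d-1}},\qquad m=\f{16\pi GM}{(d-2)\Omega_{d-2}}.
\label{sol}
\end{gather}
This class is a natural one, because every theory polynomial in the Riemann
tensor which obeys Birkhoff's theorem is quasi-topological \cite{BHM}.

The series can be summed. Since $Z_n/\psi^n$ is quadratic in $n$, it is fixed
by its values at $n=0,1,2$, and hence
\begin{equation}
L=Z_0\,g+(R-Z_0\psi)\,g'+\f12\,(Z_2-2\psi R+Z_0\psi^2)\,g''.
\label{L}
\end{equation}
The reduced field equations are linear in $g$ and finitely many of its
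derivatives, so (\ref{sol}) holds for any smooth $g$. It holds also in $d=4$
\cite{NP}. To write (\ref{L}) covariantly, note that $\psi$ is the eigenvalue
of the Riemann tensor on the bivectors tangent to the sphere. Suppose it
differs from the other eigenvalues, as I will verify for the GEUP solution.
Under a small perturbation it splits into an isolated group, whose mean
$\Psi$ is a scalar analytic in the curvature. Then (\ref{L}) with
$\psi\to\Psi$ is a covariant Lagrangian near the solution, and (\ref{sol})
solves its field equations by symmetric criticality
\cite{Palais}.\footnote{Non-polynomial lifts of two-dimensional actions are
due to Refs.~\cite{NP,Bor}. One based on this sectional curvature is used for
$d=4$ in Ref.~\cite{LL}. Given $h$, one finds $g$ by integrating (\ref{gh}).
For even $d$ it contains a term $\psi^{d/2}\ln|\psi|$. This matters only in
AdS space, at the one radius where $\psi=0$, and the field equations, which
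contain only $h$, extend smoothly across it.}

I will call a theory {\it admissible} if it has a vacuum $\psi=-\la$ with
$h(-\la)=0$, and if $h$ is real analytic with $h'>0$ on an interval
$-\la\le\psi<\psi_*$. Here $\la=1/l^2,\,0,\,-1/l^2$ for AdS, flat and dS
space. The choice $h'(-\la)=1$ makes $G$ the physical Newton constant. With
$x=\psi+\la$ and $H(x)=h(\psi)=x+{\cal O}(x^2)$, one has
\begin{equation}
N^2=1+\la r^2-r^2x=1+\la r^2-\f{m}{r^{d-3}}
+{\cal O}\Big(\f{m^2}{r^{2d-4}}\Big).
\label{far}
\end{equation}
So $l$ and $M$ are the curvature radius and the mass read off from the weak
field. Temperatures refer to the time $t$ of this metric, as they do in
Refs.~\cite{BC,Park}.

At a horizon, $x=x_+\equiv r_+^{-2}+\la$. Writing
$\theta\equiv4\pi T/\hbar=(N^2)'(r_+)$, one obtains from (\ref{sol}) the
relations familiar from Lovelock gravity \cite{CE},
\begin{equation}
m=r_+^{d-1}H,\qquad \theta=(d-1)r_+\f{H}{H'}-\f2{r_+},\qquad
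\f{dm}{dr_+}=r_+^{d-3}H'\,\theta,
\label{thermo}
\end{equation}
with $H$ and $H'$ evaluated at $x_+$. Einstein gravity is the case $H=x$,
where
\begin{equation}
m_E(r)=r^{d-3}+\la r^{d-1},\qquad \theta_E(r)=\f{d-3}{r}+(d-1)\la r.
\end{equation}
The departure from it is measured by the analytic function $e(x)>-1$, with
$e(0)=0$, defined by $H/H'=x[1+e(x)]$. In terms of this function,
\begin{gather}
\theta=\theta_E(r_+)+(d-1)\,r_+x_+\,e(x_+),\label{Te}\\
H(x)=x\exp\Big[-\int_0^x\f{e(y)}{1+e(y)}\f{dy}{y}\Big].\label{He}
\end{gather}

These relations can be inverted. {\it A temperature law
$\theta=r_+\tau(r_+^{-2})$, with $\tau$ analytic on $[-\la,\psi_*)$, belongs
to an admissible theory with vacuum $\psi=-\la$ if and only if
\begin{equation}
\tau(-\la)=2\la,\qquad \tau'(-\la)=d-3,
\label{cond}
\end{equation}
and $2\psi+\tau>0$ for $\psi>-\la$. The function $h$ is then unique, and so
are the metric and the mass.}

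Indeed, if the law agrees with (\ref{thermo}) on any interval of radii, then
analyticity gives
\begin{equation}
2\psi+\tau(\psi)=(d-1)\f{H}{H'}=(d-1)\,x\,[1+e(x)]
\label{inv}
\end{equation}
on the whole range. This implies the stated conditions, and it fixes $e$,
hence $H$. Conversely, under those conditions (\ref{inv}) defines an analytic
$e>-1$ with $e(0)=0$, and (\ref{He}) is an admissible $H$ with the required
temperature.

\section{The GUP corrected metric in asymptotically flat space}

The GEUP reads \cite{Park}
\begin{equation}
\De x\,\De p\ge\hbar\Big[1+a^2\f{(\De p)^2}{\hbar^2}+b\,(\De x)^2\Big],
\label{GEUP}
\end{equation}
where $a=\alpha l_P>0$ and $b=\pm\beta^2/l^2$. The temperature is obtained by
saturating it with $\De x=r_+$ and setting $T=c\,\De p/4\pi$. I leave the
calibration constant $c>0$ free.\footnote{A numerical factor in $\De x\propto
r_+$ can be absorbed into $a$, $b$ and $c$.} In the variables
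$u=\De p/(\hbar r_+)$ and $\psi=r_+^{-2}$ the prescription becomes
\begin{equation}
\tau=c\,u,\qquad u-a^2u^2=\psi+b.
\label{u}
\end{equation}

Consider first $b=\la=0$, and write $w$ for $u$. Then (\ref{cond}) selects
the smaller root of the quadratic and requires $c=d-3$, which is the customary
calibration. Eq.~(\ref{inv}) becomes $H/H'=w(1-kw)$ with $k=2a^2/(d-1)$. Its
solution is
\begin{equation}
x=w-a^2w^2,\qquad H=w(1-kw)^{d-2},\qquad H'=(1-kw)^{d-3},
\label{H}
\end{equation}
for $0\le w<1/(2a^2)$, as one checks from $dH/dw=(1-kw)^{d-3}(1-2a^2w)$. The
GUP corrected Schwarzschild metric is therefore
\begin{equation}
N^2=1-r^2(w-a^2w^2),\qquad w(1-kw)^{d-2}=\f{m}{r^{d-1}}.
\label{flat}
\end{equation}
For $d=4$ the cubic is solved by $w=(2/a^2)\sin^2\varphi$ with
$0\le\varphi<\pi/6$, and
\begin{equation}
N^2=1-\f{2r^2}{a^2}\sin^2\varphi\,\cos2\varphi,\qquad
\sin3\varphi=3a\sqrt{\f{GM}{r^3}}.
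\label{flat4}
\end{equation}
At large distances this is $N^2=1-2GM/r-4a^2G^2M^2/(3r^4)+\cdots$.

Let $w_+$ be the value of $w$ at the horizon, and put $q=r_+w_+$, so that
$\theta=(d-3)q$. Then $r_+=(1+a^2q^2)/q$ and $m=q(r_+-kq)^{d-2}$. The
Schwarzschild black hole of the same mass has
$\theta_0=(d-3)m^{-1/(d-3)}$, so the two temperatures are in the ratio
\begin{equation}
\f{T}{T_0}=\Big[1+\f{d-3}{d-1}\,a^2q^2\Big]^{(d-2)/(d-3)},
\qquad 0<aq<1.
\label{ratio}
\end{equation}
The usual treatment keeps the Einstein relation between $M$ and $r_+$, and
gives $1+a^2q^2$ instead. The leading correction is thus reduced by the factor
$(d-2)/(d-1)$. In four dimensions the limiting mass, at $aq=1$, is $GM=8a/9$
rather than $GM=a$.

\section{The GEUP corrected metric in (A)dS space}

Now let $b\ne0$, and suppose that an admissible theory obeys (\ref{u}) on
some interval of radii. Its function $\tau=(d-1)h/h'-2\psi$ is analytic, so
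(\ref{u}) holds all the way to the vacuum. Put $u_0=u(-\la)$ and
$z=1-2a^2u_0$. Differentiating (\ref{u}) gives $z\,u'(-\la)=1$, and the
conditions (\ref{cond}) become $cu_0=2\la$ and $c=(d-3)z$. Together with
$b=\la+u_0-a^2u_0^2$, they yield
\begin{equation}
c=(d-3)z,\qquad b=\f{d-2+z^{-1}}{d-3}\,\la,\qquad
z(1-z)=\f{4a^2\la}{d-3}.
\label{cal}
\end{equation}
For $a=0$ one has $z=1$, and these are the values $c=d-3$ and
$\beta^2=(d-1)/(d-3)$ of Refs.~\cite{BC,Park}. But $z=1$ is impossible when
$ab\neq0$. Hence {\it the GEUP temperature with the flat-space calibration
$c=d-3$ is not the temperature of any admissible theory}. The reason is seen
by integrating (\ref{inv}) near a zero of its left hand side, for arbitrary
$c$. The mass term in $N^2$ falls off like $r^{-c/z}$, which is Newton's law
only if $c=(d-3)z$. The required change is small,
$c=d-3-4a^2\la+\cdots$, but for $r_+\sim l$ it is of the same order as the GUP
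effect itself.

The conditions (\ref{cal}) are also sufficient. Define
\begin{equation}
\ab=a/z,\qquad w=z(u-u_0).
\end{equation}
Then (\ref{u}) turns into $x=w-\ab^2w^2$ and $\tau=2\la+(d-3)w$, so that
$2\psi+\tau=2x+(d-3)w$. This is the flat-space problem with $a$ replaced by
$\ab$. From now on let $k=2\ab^2/(d-1)$. Then $H$ is given by (\ref{H}) with
this replacement, and {\it the GEUP corrected Schwarzschild-(A)dS metric is}
\begin{equation}
N^2=1+\la r^2-r^2(w-\ab^2w^2),\qquad w(1-kw)^{d-2}=\f{m}{r^{d-1}}.
\label{metric}
\end{equation}
In four dimensions one replaces $a$ by $\ab$ in (\ref{flat4}) and adds
$\la r^2$.

A horizon must have $x_+<1/(4\ab^2)$, that is,
\begin{equation}
\nu\equiv1-4\ab^2\la>0,\qquad r_+>r_{\min}=2\ab/\sqrt\nu.
\end{equation}
Since $4\ab^2\la=(d-3)(1-z)/z$, the first condition says that
$z>(d-3)/(d-2)\ge1/2$. This selects the root
\begin{equation}
z=\f12\Big[1+\sqrt{1-\f{16a^2\la}{d-3}}\,\Big].
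\end{equation}
In AdS space it also requires $a/l<(d-3)/[2(d-2)]$, while in dS space there is
no restriction.

Next consider the curvature. Besides $\psi$, the Riemann tensor has the
eigenvalues $K_1=-(N^2)'/(2r)$ and $K_2=-(N^2)''/2$. Using
$r\,dx/dr=-(d-1)w(1-kw)$, one finds
\begin{equation}
K_1-\psi=-\f{d-1}{2}\,w(1-kw),\qquad
K_2-\psi=\f{d-1}{2}\,w(1-kw)\Big[\f{d-3}{1-2\ab^2w}-1\Big].
\label{K}
\end{equation}
Neither difference vanishes for $0<w<1/(2\ab^2)$ and $d\ge4$. This is the
property which was needed for the covariant form of (\ref{L}).

The thermodynamics is now explicit. At the horizon, $q=r_+w_+$ satisfies
\begin{equation}
r_+q-\ab^2q^2=1+\la r_+^2.
\label{conic}
\end{equation}
With the abbreviations
\begin{equation}
s=r_+-2\ab^2q=\sqrt{\nu r_+^2-4\ab^2},\qquad
\rho=r_+-kq=\f{(d-2)r_++s}{d-1},
\end{equation}
the relations (\ref{thermo}) read
\begin{equation}
m=q\,\rho^{d-2},\qquad \theta=(d-3)q+2\la r_+,\qquad
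\f{dm}{dr_+}=\rho^{d-3}\theta.
\label{mass}
\end{equation}
The first of these is the mass formula left open in Ref.~\cite{Park}. The
first law then fixes the entropy through
$dS=(d-2)\Omega_{d-2}\,\rho^{d-3}dr_+/(4\hbar G)$. For $d=4$, up to a
constant,
\begin{equation}
S=\f{\pi}{3\hbar G}\Big[2r_+^2+r_+s
-\f{4\ab^2}{\sqrt\nu}\ln\f{\sqrt\nu\,r_++s}{2\ab}\Big].
\end{equation}
In flat space this is $A/(4l_P^2)-(2\pi/3)\alpha^2\ln A+\cdots$ for large
horizon area $A$. The coefficient of the logarithm is $2/3$ of the one
obtained by assuming $r_+=2GM$.

\section{The Hawking temperature at fixed mass}

In this section, I compare the black hole of a general admissible theory with
the Einstein black hole of the same $M$, $G$ and $\la$, whose quantities carry
the subscript $0$. By (\ref{Te}), the temperature is raised at fixed {\it
radius} exactly when $e(x_+)>0$, and I assume that $e(x)>0$ for $x>0$. The
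GEUP has
\begin{equation}
\f{e(x)}{x}=\f{d-3}{d-1}\,\f{\ab^2}{(1-\ab^2w)^2},
\label{eG}
\end{equation}
so the fixed-radius result of Ref.~\cite{Park} survives the new calibration.

For $e>0$, Eq.~(\ref{He}) gives $H(x)<x$. Hence $x(r)>m/r^{d-1}$ and
$m<m_E(r_+)$. The latter shows that the Einstein black hole exists, with
$m_E(r_0)=m$ and $\theta_0=\theta_E(r_0)>0$. As $m_E$ is increasing up to
$r_0$, it follows that
\begin{equation}
N^2(r)<N_0^2(r),\qquad r_+>r_0.
\label{bigger}
\end{equation}
Thus the deformation enlarges the horizon. Except for large AdS black holes
this tends to cool it, and the two effects compete.

\subsection{Flat and AdS space}

{\it If $\la\ge0$ and $e(x)/x$ is positive and nondecreasing, then $T>T_0$ for
every black hole of the theory.}

To prove this, put $e_+=e(x_+)$. For $y\le x_+$ one has $e(y)\le e_+y/x_+$,
so the integral in (\ref{He}) is at most $\ln(1+e_+)$. Therefore
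\begin{equation}
\Big(\f{r_+}{r_0}\Big)^{d-3}\le\f{m_E(r_+)}{m_E(r_0)}
=\f{x_+}{H(x_+)}\le1+e_+.
\end{equation}
Moreover, $(d-1)r_+x_+=\theta_E(r_+)+2/r_+$, and $r\theta_E(r)$ is positive
and nondecreasing. Then (\ref{Te}) gives
\begin{equation}
\theta>(1+e_+)\,\theta_E(r_+)\ge(1+e_+)\f{r_0}{r_+}\,\theta_0
\ge(1+e_+)^{(d-4)/(d-3)}\,\theta_0\ge\theta_0,
\end{equation}
as claimed. Some assumption beyond $e>0$ is necessary. For $\la=0$ one has
$T/T_0=[1+(d-1)e_+/(d-3)]\,[H(x_+)/x_+]^{1/(d-3)}$, which is less than one if
$e$ rises and then returns close enough to zero.

The GEUP meets the assumption, by (\ref{eG}). So does every higher-order
relation
\begin{equation}
\De x\,\De p\ge\hbar\,F\big(a^2(\De p)^2/\hbar^2\big),\qquad
F(y)=1+y+\sum_{n\ge2}c_ny^n,\quad c_n\ge0,
\label{F}
\end{equation}
with $F$ convergent near zero. At saturation, $v=\De x\De p/\hbar$ obeys
$v=F(a^2\psi v^2)$. Iterating this equation shows that
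$u=\psi v\equiv U(\psi)=\psi+a^2\psi^2+\cdots$ has nonnegative Taylor
coefficients, and I work inside its radius of convergence. Let the
large-distance term enter as it does in (\ref{u}), through
$\tau=cU(\psi+b)$. Then (\ref{cond}) requires $U/U'=2\la/(d-3)$ and
$c=(d-3)/U'$ at the point $b-\la$. For small $a^2|\la|$ there is a solution
near zero, with $b-\la$ of the same sign as $\la$. If $\la\ge0$, the expansion
of $U$ about this point again has nonnegative coefficients. By (\ref{inv}),
$e(x)/x$ is then positive and nondecreasing. If $\la<0$ and $a/l$ is small,
$U''>0$ on the whole range, and one still has $e>0$.

In the black-body approximation the luminosity is proportional to $\sigma
T^d$. For $\sigma$ one takes either the horizon area or the capture cross
section for light rays, which is proportional to
$(\max N^2/r^2)^{-(d-2)/2}$. By (\ref{bigger}), both exceed their Einstein
values. So, in this approximation, these flat and AdS black holes do radiate
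faster at every mass.

\subsection{dS space}

{\it If $\la<0$ and $e>0$, every branch of black holes ends at a mass below
the Einstein Nariai mass, and $T<T_0$ near that end.}

Indeed, $x_+\to0$ and $\theta\to-2/l$ as $r_+\to l$. So a maximal interval of
radii with $\theta>0$ ends at some $r_N<l$, where $\theta=0$. The mass there
satisfies
\begin{equation}
m_N<m_E(r_N)\le\max_r m_E(r)\equiv m_{N,0}.
\end{equation}
The Einstein black hole of mass $m_N$ thus has $T_0>0$, whereas $T=0$, and the
statement follows by continuity. In particular, no admissible deformation can
make all dS black holes hotter both at fixed radius and at fixed mass.

For the GEUP one can say more. {\it The difference $T-T_0$ vanishes for at
most one mass $M_\times$, being positive below it and negative above it. This
mass exists for small $a/l$, and}
\begin{equation}
\lim_{a/l\to0}\f{M_\times}{M_{N,0}}
=\f{2d-3}{d}\Big(\f{d-2}{d}\Big)^{(d-3)/2}.
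\label{threshold}
\end{equation}

To see this, note that $\theta=r_+[(d-3)w_+-2/l^2]$ and that $w_+$ decreases
with $r_+$. So there is a single branch $r_{\min}<r_+<r_N$, on which $m$
increases. Differentiating (\ref{conic}) gives $dq/dr_+=-(q+2r_+/l^2)/s$, and
(\ref{mass}) then gives
\begin{equation}
-\theta\,\f{d\theta}{dm}=\f1{\rho^{d-3}}
\Big[(d-3)\,\f{q+2r_+/l^2}{s}+\f2{l^2}\Big].
\label{slope}
\end{equation}
The Einstein black hole obeys (\ref{mass}) and (\ref{slope}) with $r_+$,
$\rho$ and $s$ all replaced by $r_0$, and $q$ by $q_0=1/r_0-r_0/l^2>0$.
Suppose now that $\theta=\theta_0$ at some mass. Then
\begin{equation}
(d-3)(q-q_0)=2(r_+-r_0)/l^2>0.
\end{equation}
The equality of the masses, $q\rho^{d-2}=q_0r_0^{d-2}$, therefore implies
$\rho<r_0$, and so $0<s<\rho<r_0$. The right hand side of (\ref{slope}) is
then strictly larger than its Einstein counterpart. Thus $\theta-\theta_0$ has
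a negative $m$-derivative at each of its zeros. It can have only one, with the
signs as stated.

To locate the zero, fix $l$ and a mass $0<m<m_{N,0}$, and let $a\to0$. With
$\eta=(d-3)\ab^2/(d-1)$, one has $e=\eta x$ and $H=x-\eta x^2$ to first order.
Since $\theta_0\ne0$, the implicit function theorem applies to
$m=r_+^{d-1}H(x_+)$ and gives
$r_+=r_0+\eta r_0^2x_0^2/\theta_0+{\cal O}(\eta^2)$, where
$x_0=r_0^{-2}-l^{-2}$. Inserting this into (\ref{Te}), one finds
\begin{equation}
\theta-\theta_0=\f{\eta\,x_0^2}{\theta_0}
\Big[(d-2)(d-3)-d(d-1)\f{r_0^2}{l^2}\Big]+{\cal O}(\eta^2).
\end{equation}
The bracket changes sign at $r_0^2=(d-2)(d-3)l^2/[d(d-1)]$. Any two masses on
opposite sides of this point enclose a zero of $\theta-\theta_0$ once $a$ is
small enough. Dividing $m_E$ at this radius by its value at the Nariai radius,
$r^2=(d-3)l^2/(d-1)$, one obtains (\ref{threshold}).

The limit is $5/(4\sqrt2)\approx0.88$ for $d=4$ and $21/25$ for $d=5$. So the
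range of masses which the minimal length cools does not shrink to zero with
$a$. In four dimensions it is about the top twelve percent, and these black
holes are far from the Planck scale.

I close with a remark on the end of the evaporation and one on the scope of
the results. First, by (\ref{K}), the curvature diverges on the sphere where
$w=1/(2\ab^2)$. For $r_+>r_{\min}$ this sphere is inside the horizon, and it
reaches the horizon exactly at $r_+=r_{\min}$. The endpoint of the GUP
temperature curve is therefore a singular geometry, and not a regular remnant.
This is consistent with the proposal of Ref.~\cite{Park} that it marks a black
hole-string transition \cite{Suss}, though it does not establish one.

Second, the uniqueness proved here concerns the spherical sector of the
admissible theories. The larger non-polynomial classes of Ref.~\cite{Bor}
contain further free functions and are not covered. Nor does $h$ determine the
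non-spherical perturbations, so I make no claim about stability. The
temperature inequalities are exact, but the statement about the decay rate
uses the black-body approximation. Going beyond it requires the greybody
factors of the metric (\ref{metric}), which I have not computed.

\end{document}
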